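\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document} \parindent=15pt
\begin{center}
{\bf BOUNDS ON THE NUCLEAR ENHANCEMENT OF OPEN CHARM PRODUCTION IN QCD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The total heavy quark cross section in $pA$ collisions in the colour glass
condensate, with an off-shell proton gluon and any number of rescatterings,
is compared analytically with $k_T$-factorization. We prove that
$R_{pA}\le 1$ under two explicit conditions on the growth of the gluon
densities. Without these conditions, $R_{pA}\le 1.05$ at large $N_c$,
including nonlinear evolution, and $R_{pA}<1.28$ for $N_c=3$ and independent
nucleons. The bounds hold for every quark mass and saturation scale.
\end{abstract}

\vskip .3cm

Charm quarks are created in the first instants of a nuclear collision, so
their total number probes the initial colour fields. If the nucleons act
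separately, this number is proportional to the number of binary collisions.
The elementary cross section can then be calculated in the collinear
approximation, now at NNLO \cite{NNLO}, or in $k_T$-factorization
\cite{CCH,BE}, where both incident gluons are off shell.

Merino, Pajares and Shabelski \cite{MPS} found that $k_T$-factorization
describes the PHENIX charm data, while the STAR data of that time required a
nuclear enhancement by a factor 4--5. As one possible source they suggested
the strong fields of the colour glass condensate (CGC), when the saturation
scale $Q_s$ exceeds the transverse mass of the pair. The later STAR $pp$
measurement is compatible with PHENIX (see the compilation in \cite{NNLO}).
We address the remaining theoretical question: can a dense nucleus enhance
the total yield at all?

The answer is known when the proton supplies an on-shell gluon. The cross
section is then a Glauber factor integrated with a positive weight, so there
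is only shadowing \cite{NPZ,KoT}. This description of the proton is still
widely used, see e.g.\ \cite{KLP}, but it is justified only if $Q_s$ is much
smaller than the quark mass $m$ \cite{Tu}. Suppression at large $Q_s$ was
estimated in \cite{KhT} by assuming $k_T$-factorization. The complete
leading order result was derived by Blaizot, Gelis and Venugopalan
\cite{BGV} and by Kovchegov and Tuchin \cite{KT}. It violates
$k_T$-factorization, contains interference terms of both signs, and gives a
Cronin enhancement in the spectra. It has been studied numerically for
particular models \cite{FGV,FW}. We know of no general bound on it.

We work in the framework of \cite{BGV,KT}: a dilute proton, eikonal
scattering, and gluon distributions taken at the rapidity of the pair. Let
$\sigma$ be the cross section per unit rapidity and unit area of the
nucleus, integrated over all other variables of the pair. A common constant
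factor is omitted throughout.

The proton is an arbitrary isotropic ensemble of colour dipoles of sizes
$\ell$. This form is preserved by BFKL evolution \cite{Mu,KT}. The
unintegrated gluon density $\varphi$ and the smoothly integrated density $G$
are
\begin{equation}
\varphi(k)=\int dn(\ell)\,[1-J_0(k\ell)],\quad dn\ge0,\qquad
G(M)=\int_0^\infty\frac{dk^2}{k^2}\,\frac{M^2\varphi(k)}{k^2+M^2}.
\label{proj}
\end{equation}
The powers $\varphi=k^{2\gamma}$ with $0<\gamma<1$ correspond to
$dn\propto\ell^{-1-2\gamma}d\ell$. A prime on a function of $M$ means
$d/d\ln M^2$, so $G'/G$ is the anomalous dimension.

The nucleus is described by an opacity $\Omega(r)\ge0$, and we write
$\Omega_X=\Omega(X)$. We need the scattering amplitudes $N_2$ of a gluon
dipole and $N_3$ of a $Q\bar Qg$ singlet. If $Q$ and $\bar Q$ are at
${\bf X}$ and ${\bf Y}$ relative to the gluon, and ${\bf r}={\bf X}-{\bf Y}$,
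then \cite{NPZ,BGV}
\begin{equation}
N_2=1-e^{-2\Omega},\qquad N_3=1-e^{-\Omega_3},\qquad
\Omega_3=\Omega_X+\Omega_Y-\epsilon\,\Omega_r,\qquad \epsilon=1/N_c^2 .
\end{equation}
For nuclear thickness $T$ and any nucleon gluon density $\varphi_N\ge0$, the
leading twist opacity is
\begin{equation}
\Omega_0(r)=T\int\frac{dq^2}{q^4}\,\varphi_N(q)\,[1-J_0(qr)] .
\label{Om0}
\end{equation}
We treat two cases together:

(a) independent nucleons at finite $N_c$, where $\Omega=\Omega_0$;

(b) large $N_c$, where $\epsilon=0$ and $\Omega$ is any function with
$0\le\Omega\le\Omega_0$. As shown below, this includes
Balitsky--Kovchegov (BK) evolution.

The term of $\sigma$ linear in the opacity, evaluated on $\Omega_0$, is the
$k_T$-factorized nucleon cross section multiplied by $T$ \cite{GV,BGV}. We
call it $\sigma_{k_T}$ and put $R_{pA}=\sigma/\sigma_{k_T}$. Our results are
the following.

i) Suppose that $\Omega(r)/r^2$ does not increase with $r$, and that for all
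$M\ge2m$ one has $G'/G\le0.45$ at large $N_c$, or $G'/G\le0.33$ at $N_c=3$.
Then
\begin{equation}
R_{pA}\le1 .
\label{res1}
\end{equation}

ii) Without either condition,
\begin{equation}
R_{pA}\le1.05\quad(\mbox{large }N_c),\qquad R_{pA}<1.28\quad(N_c=3).
\label{res2}
\end{equation}
Both results hold for all $m>0$ and all $T$. Hence they also hold after
integration over impact parameter.

The proof has three steps. We first show that the interference with
rescattering of the proton's colour charges has a definite sign. We then
bound the remaining term by the $pp$ cross section. Finally we combine the
two facts by convexity.

\vskip .3cm

Let a colour charge at ${\bf b}$ produce a quark at ${\bf x}$ with momentum
fraction $z$ and an antiquark at ${\bf y}$. The parent gluon is at
${\bf u}=z{\bf x}+(1-z){\bf y}$. Put ${\bf X}={\bf x}-{\bf b}$,
${\bf Y}={\bf y}-{\bf b}$, $\zeta=z(1-z)$, $\xi=1-2z$, and
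\[
\boldsymbol\omega=\frac{{\bf u}-{\bf b}}{\sqrt\zeta},\qquad
\rho^2=r^2+\omega^2=\frac{X^2}{1-z}+\frac{Y^2}{z}.
\]
In terms of the Wilson lines $V$ of the nucleus, the amplitude is
\begin{equation}
\Psi_1V_xt^cV_y^\dagger+\Psi_2V_ut^cV_u^\dagger+\Psi_3V_bt^cV_b^\dagger,
\qquad \Psi_1+\Psi_2+\Psi_3=0 .
\label{amp}
\end{equation}
The wave functions are given in Eqs.~(6)--(10) of \cite{KT}. Let $\theta$ be
the angle between ${\bf r}$ and $\boldsymbol\omega$, and let
$\tau=\xi\cos\theta\pm i\sin\theta$ according to the quark helicity. Apart
from a factor $\zeta^{-1/2}$ and phases that cancel in $\sigma$, the two spin
components are
\begin{align}
\Psi_1&=\bigl(\tau F_2-2\sqrt\zeta F_0,\ mF_1\bigr),\qquad
\Psi_2=-\frac m\omega\bigl(\tau K_1(mr),\ K_0(mr)\bigr),\nonumber\\
\Psi_3&=\frac m\omega\Bigl(\frac v\rho K_1(m\rho),\ K_0(m\rho)\Bigr),
\qquad v=\tau r+2\sqrt\zeta\,\omega .
\end{align}
Here $F_2=-\partial_rF_1$ and, with $\kappa^2=m^2+p^2$,
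\begin{equation}
F_0=\int_0^\infty p\,dp\,J_0(p\omega)K_0(\kappa r),\qquad
F_1=\int_0^\infty dp\,J_1(p\omega)K_0(\kappa r).
\label{F}
\end{equation}

We square (\ref{amp}), average over the proton, and integrate over $z$,
${\bf x}$ and ${\bf y}$. In the products containing $\Psi_1$, the average
inserts $\varphi(k)$ with $k=p/\sqrt\zeta$ into the integrals (\ref{F}). From
now on $F_i$ and $\Psi_1$ include this factor. The terms without scattering
cancel, leaving
\begin{equation}
\sigma=C[N_3]-U[N_3]+D[N_2].
\label{sig}
\end{equation}
The product $-\Psi_1^*\Psi_2$ gives
\begin{equation}
C[h]=2\int dz\,dr^2\,\frac{dk^2}{k^2}\,\varphi(k)
\bigl[(1-2\zeta)\kappa mK_1(\kappa r)K_1(mr)+m^2K_0(\kappa r)K_0(mr)\bigr]h ,
\label{C}
\end{equation}
where $h$ is taken at ${\bf X}=(1-z){\bf r}$, ${\bf Y}=-z{\bf r}$. This
weight is positive. The product $\Psi_1^*\Psi_3$ gives
\begin{equation}
U[h]=\frac2{\pi^2}\int dz\,d^2r\,d^2\omega\;W\,h({\bf X},{\bf Y}),\qquad
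W={\rm Re}\,\Psi_1^*\cdot\Psi_3 .
\end{equation}
The products $\Psi_2^*\Psi_3$ and $\Psi_3^*\Psi_3$ contain only two adjoint
Wilson lines. They give $D$, of which we need only that it is linear.

\vskip .3cm

The weight $W$ changes sign. Nevertheless we claim that
\begin{equation}
U[h]\ge0\qquad\mbox{for every }h({\bf X},{\bf Y})\ge0 .
\label{sign}
\end{equation}
By linearity it is enough to take one dipole of size $\ell$. Use
$K_0(\kappa r)=\int_0^\infty (dt/2t)\,e^{-\kappa^2t-r^2/4t}$, and define
\[
\alpha=\frac{\omega^2}{4t},\qquad\beta=\frac{\ell^2}{4\zeta t},\qquad
\{f\}=\int_0^\infty\frac{dt}{4t^2}\,e^{-m^2t-r^2/4t}f .
\]
Weber's integral expresses the $p$-integrals through
\[
P(\alpha,\beta)=\int_0^\alpha ds\,e^{-s-\beta}I_0(2\sqrt{s\beta}).
\]
This is the probability that a Poisson variable of mean $\alpha$ exceeds an
independent one of mean $\beta$. Indeed, that probability vanishes at
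$\alpha=0$, and its $\alpha$-derivative is the probability of a tie, which is
the integrand. Thus $P$ increases with $\alpha$, decreases with $\beta$, and
obeys $1-P-\partial_\alpha P=P(\beta,\alpha)$.

Put $Q=P(\alpha,0)-P(\alpha,\beta)\ge0$ and $H=F_2/(r\omega)$. Then
\begin{equation}
\begin{gathered}
\omega F_1=\{2tQ\},\qquad\omega^2H=\{Q\},\qquad F_0=\{\partial_\alpha Q\},\\
L\equiv\omega^2H+F_0=\{P(\beta,\alpha)\}.
\end{gathered}
\end{equation}
Hence $F_1\ge0$, and $L$ grows when $\zeta$ decreases at fixed $r$ and
$\omega$. Integration by parts in $t$ gives
$r^2\{Q\}=\{4m^2t^2Q+4t(\alpha\partial_\alpha+\beta\partial_\beta)Q\}$.
Therefore
\begin{equation}
\rho^2H-L=r^2H-F_0=\omega^{-2}\{4m^2t^2Q+4t\beta\,\partial_\beta Q\}\ge0 .
\label{HL}
\end{equation}

Now fix ${\bf X}$ and ${\bf Y}$, and write $z/(1-z)=e^\eta\,Y/X$. Then
$dz\,d^2r\,d^2\omega=d\eta\,d^2X\,d^2Y$ and
$\rho^2=X^2+Y^2+2XY\cosh\eta$. Introduce
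\[
\Pi=2XY\sinh\eta=\frac{z^2X^2-(1-z)^2Y^2}{\zeta}
=\omega\,(2\sqrt\zeta\,r\cos\theta-\xi\omega).
\]
From these definitions and $\xi^2+4\zeta=1$ we have
\begin{equation}
|v|^2=\rho^2-\frac{\Pi^2}{\omega^2},\qquad
2\sqrt\zeta\,{\rm Re}\,v=\omega+\frac{\xi\Pi}{\omega},\qquad
\xi=\frac{X^2-Y^2-\Pi}{\rho^2}.
\label{geo}
\end{equation}
The first component of $\Psi_1$ equals $\omega Hv-2\sqrt\zeta L$. Using
(\ref{geo}) we obtain
\begin{equation}
W=\frac{mK_1(m\rho)}{\rho^3}\Bigl[(\rho^2H-L)|v|^2
-L\,\frac{(X^2-Y^2)\Pi}{\omega^2}\Bigr]+\frac{m^2K_0(m\rho)F_1}{\omega}.
\end{equation}

By (\ref{HL}), only the term proportional to $\Pi$ can be negative. The
reflection $\eta\to-\eta$ preserves $r$, $\rho$ and $\omega$ and reverses
$\Pi$. Of the two points $\pm\eta$, the one with $(X^2-Y^2)\Pi<0$ has the
larger $|\xi|$, by (\ref{geo}). It therefore has the smaller $\zeta$ and the
larger $L$, and its positive contribution dominates. Thus
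$W(\eta)+W(-\eta)\ge0$, which proves (\ref{sign}).

\vskip .3cm

We turn to the $pp$ cross section. Take $\varphi=k^{2\gamma}$ and
$\varphi_N=q^{2(1-a)}$, and put $\nu=a-\gamma$, with
$0<{\rm Re}\,\gamma<{\rm Re}\,a<1$. Ball and Ellis, Eq.~(3.12) of \cite{BE},
showed that the leading colour part of the $k_T$-factorized cross section is
proportional to
\[
m^{-2\nu}\,\Gamma(\gamma)\Gamma(1-\gamma)\Gamma(a)\Gamma(1-a)\,
\frac{B(2+\nu,2+\nu)}{\nu}
\Bigl[1+\frac{\Gamma^2(\nu)}{\Gamma^2(1-\gamma)\Gamma^2(a)}\Bigr].
\]
For this $\varphi_N$ the integral in (\ref{Om0}) equals
$(r^2/4)^a\,\Gamma(1-a)/[a\Gamma(1+a)]$. So, for $f(r)=r^{2a}$, the
linearized form of (\ref{sig}) at $\epsilon=0$ is
\begin{gather}
(C-U)[f_X+f_Y]+D[2f]=S\,
\Bigl[1+\frac{\Gamma^2(\nu)}{\Gamma^2(1-\gamma)\Gamma^2(a)}\Bigr],
\label{BE}\\
S=8\cdot4^am^{-2\nu}\,\Gamma(\gamma)\Gamma(1-\gamma)\Gamma^2(1+a)\,
B(2+\nu,2+\nu)/\nu .\nonumber
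\end{gather}
The constant 8 will be confirmed in a moment.

The term $C$ can be calculated separately. Insert the $t$-representation for
both Bessel functions in (\ref{C}). Integration over $r^2$, $k^2$, and the
sum and ratio of the two parameters gives
\begin{multline*}
C[f_X+f_Y]=4^{1+a}m^{-2\nu}\,\Gamma(\gamma)\Gamma(1+a)\Gamma(\nu)B(1+\nu,1+a)\\
\times\int_0^1dz\,z^{2a}\zeta^{-\gamma}\,[(1-2\zeta)(1+a)+\nu].
\end{multline*}
The last integral is
$2\Gamma(2+a+\nu)\Gamma(1-\gamma)[2(1+\nu)^2+a\gamma]/\Gamma(4+2\nu)$. Hence
\begin{equation}
C[f_X+f_Y]=S\,\Bigl[2+\frac{\gamma^2+\gamma\nu}{(1+\nu)^2}\Bigr].
\label{CM}
\end{equation}
The collinear pole at $\gamma=0$ comes from $\omega\to\infty$, where $\Psi_3$
vanishes exponentially, so only $C$ has this pole. Its residues in
(\ref{BE}) and (\ref{CM}) agree for every $a$. This fixes the normalization
of (\ref{BE}) and checks its dependence on $a$.

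Equations (\ref{BE}) and (\ref{CM}) are Mellin transforms in $\ell$ and in the
argument of $f$, and we now invert them. Define
\begin{gather*}
w(M)=6\int_0^1dz\,\zeta\,\Theta(\zeta M^2-m^2),\qquad
w_2(M)=\int_0^\infty ds\,s\,e^{-s}\,w(Me^{-s/2}),\\
\langle f\rangle_M=M^2\int_0^\infty XdX\,K_0(MX)f,\qquad
B_M[f]=\int_0^\infty XdX\,K_0(MX)\,{\cal A}(X)\,\nabla^2f ,
\end{gather*}
where ${\cal A}(X)=\int(dk^2/k^2)\,\varphi(k)J_0(kX)$. The function $w$ is
nondecreasing and vanishes for $M<2m$. The inverse transforms are
\begin{gather}
(C-U)[f_X+f_Y]+D[2f]=\sigma_1[f]+\sigma_2[f],\label{lin}\\
\sigma_1[f]=\frac43\int\frac{dM^2}{M^2}\,w\,G\,\langle f\rangle_M,\qquad
\sigma_2[f]=\frac43\int\frac{dM^2}{M^2}\,w\,B_M[f],\nonumber\\
C[f_X+f_Y]=2\sigma_1[f]
+\frac43\int\frac{dM^2}{M^2}\,(w_2G''+w_2'G')\,\langle f\rangle_M .
\label{Cinv}
\end{gather}
To check them, note that
$\int(dM^2/M^2)\,wM^{-2\nu}=6m^{-2\nu}B(2+\nu,2+\nu)/\nu$. Replacing $w$ by
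$w_2$ or $w_2'$ multiplies this by $1/(1+\nu)^2$ or $\nu/(1+\nu)^2$. For the
powers above,
\begin{gather*}
G=\Gamma(\gamma)\Gamma(1-\gamma)M^{2\gamma},\qquad
\langle f\rangle_M=4^a\Gamma^2(1+a)M^{-2a},\\
B_M[f]=4^aa^2M^{-2\nu}\,\Gamma(\gamma)\Gamma^2(\nu)/\Gamma(1-\gamma).
\end{gather*}
These reproduce (\ref{BE}) and (\ref{CM}). By uniqueness of the Mellin
transform, (\ref{lin}) and (\ref{Cinv}) hold for general $f$ and for every
projectile (\ref{proj}).

For one dipole, ${\cal A}=2\ln(\ell/X)\,\Theta(\ell-X)$. Integration by parts
gives
\begin{equation}
B_M[f]=2\int_0^\ell dX\Bigl[M^2XK_0(MX)\ln\frac\ell X+2MK_1(MX)\Bigr]f(X)
+2K_0(M\ell)f(\ell).
\label{BM}
\end{equation}
Thus $\sigma_1$ and $\sigma_2$ both have positive weights. Moreover
$G''=\frac12M^2\ell^2K_0(M\ell)$. Since $G''/M^2$ is positive and decreasing,
two integrations from $M=0$ give $0\le G''\le G'\le G$.

The monotonicity of $w$ gives $w_2,w_2'\ge0$ and
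\[
w_2+w_2'=\int_0^\infty ds\,e^{-s}w(Me^{-s/2})\le w,\qquad
w_2'\le w\int_0^1ds\,(1-s)e^{-s}=\frac we .
\]
Consequently, for every $f\ge0$,
\begin{align}
C[f_X+f_Y]&\le3\sigma_1[f],\label{C3}\\
C[f_X+f_Y]&\le\frac43\int\frac{dM^2}{M^2}\,w\,(2G+G''+G'/e)\,
\langle f\rangle_M .\label{C2}
\end{align}

We also need two lower bounds on $\sigma_2$. The first is
\begin{equation}
\sigma_2[\Omega_0]\ge\sigma_1[\Omega_0].
\label{s21}
\end{equation}
By (\ref{Om0}) it suffices to take $f=1-J_0(qX)$. Apart from a common factor
$q^2\varphi(k)\,dk^2/k^2$, the integrand of $B_M[f]$ is the azimuthal average
of $1/[({\bf k}+{\bf q})^2+M^2]$. By convexity this is at least
$1/(k^2+q^2+M^2)$. That in turn is at least $M^2/[(k^2+M^2)(q^2+M^2)]$, which
is the integrand of $G\langle f\rangle_M$.

The second bound applies when $f\ge0$ and $f/X^4$ does not increase:
\begin{equation}
B_M[f]\ge\mu\,\langle f\rangle_M,\qquad\mu=G-2G'+G'' .
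\label{Blow}
\end{equation}
Since $G=\langle{\cal A}\rangle_M$, Bessel's equation gives
$\mu=\frac14M^2\langle X^2{\cal A}\rangle_M>0$. So (\ref{Blow}) is an equality
for $f=X^4$. A general $f$ is a positive superposition of functions
$X^4\Theta(s-X)$. For such a function and one dipole, let $\Delta(s)$ be the
left side of (\ref{Blow}) minus the right side. For $s>\ell$,
\[
\Delta(s)=\mu\int_s^\infty M^2X^5K_0(MX)\,dX\ge0 .
\]
For $s<\ell$, Eq.~(\ref{BM}) shows that $d\Delta/ds$ has the sign of
\[
2\ln\frac\ell s+\frac{4K_1(Ms)}{Ms\,K_0(Ms)}-\mu ,
\]
which decreases from $+\infty$. If it stays nonnegative, then
$\Delta\ge\Delta(0)=0$. Otherwise $\Delta$ rises and then falls, and
$\mu M\ell>4K_1(M\ell)/K_0(M\ell)>4$. In that case
$\Delta(\ell-0)\ge\ell^4[\mu M\ell K_1(M\ell)-2K_0(M\ell)]>0$, so again
$\Delta\ge0$. This proves (\ref{Blow}).

\vskip .3cm

We can now bound the nuclear effects. Let $\sigma_{\rm lin}$ be (\ref{sig})
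with $N_3$ and $N_2$ replaced by $\Omega_3$ and $2\Omega$. In case (a),
$\sigma_{\rm lin}=\sigma_{k_T}$. In case (b),
$\sigma_{\rm lin}\le\sigma_{k_T}$, because the weights in (\ref{lin}) are
positive. In both cases
\begin{equation}
\Omega_X+\Omega_Y\ \ge\ \Omega_3\ \ge\
(1-\epsilon)(\Omega_X+\Omega_Y)-2\epsilon\sqrt{\Omega_X\Omega_Y}\ \ge\
\lambda(\Omega_X+\Omega_Y),
\label{tri}
\end{equation}
where $\lambda=1-2\epsilon$. This is trivial in case (b). In case (a) it
holds because $\sqrt{\Omega_0(r)}$ is an $L^2$ norm of
$1-e^{i{\bf q}\cdot{\bf r}}$ and so obeys the triangle inequality.

The function $\delta(s)=s-1+e^{-s}$ is increasing and convex for $s\ge0$. Put
$g=\delta(2\Omega)/2$. Then (\ref{tri}) gives
\[
h\equiv g_X+g_Y-\delta(\Omega_3)\ge0 .
\]
We have $\sigma_{\rm lin}-\sigma=(C-U)[\delta(\Omega_3)]+D[2g]$. Eliminating
$D$ with (\ref{lin}) turns this into
$\sigma_1[g]+\sigma_2[g]-C[h]+U[h]$. The last term is nonnegative by
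(\ref{sign}), so
\begin{equation}
\sigma_{k_T}-\sigma\ \ge\ \sigma_1[g]+\sigma_2[g]-C[h].
\label{main}
\end{equation}
Both results follow from this inequality.

For i), write $\Omega_Y=y^2\Omega_X$, where by symmetry $0\le y\le1$. Since
$\delta(s)/s^2$ decreases, $\delta(\Omega_3)\ge\frac12(\Omega_3/\Omega_X)^2g_X$.
Since $\delta$ is convex, $g_Y\le y^2g_X$. By (\ref{tri}),
\[
\frac{(\Omega_3/\Omega_X)^2}{1+y^2}\ge(1-\epsilon)^2(1+y^2)
-4\epsilon(1-\epsilon)y\ge(1-\epsilon)^2-4\epsilon^2\equiv\chi .
\]
Together these give $h\le(1-\chi/2)(g_X+g_Y)$.

If $\Omega/r^2$ does not increase, neither does $g/r^4$, because
$\delta(cs)\le c^2\delta(s)$ for $c\ge1$. We may therefore insert (\ref{C2})
and (\ref{Blow}) into (\ref{main}), with the result
\begin{equation}
\sigma_{k_T}-\sigma\ge\frac43\int_{4m^2}^\infty\frac{dM^2}{M^2}\,w
\Bigl[\chi G-\Bigl(2+\frac{2-\chi}{2e}\Bigr)G'+\frac\chi2G''\Bigr]
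\langle g\rangle_M .
\label{shad}
\end{equation}
At large $N_c$ we have $\chi=1$, and the bracket is at least $G-2.184\,G'$.
At $N_c=3$ we have $\chi=20/27$, and it is at least $0.740\,G-2.232\,G'$.
This proves (\ref{res1}), and (\ref{shad}) is an explicit lower bound on the
shadowing. The constant in (\ref{res1}) is optimal, since $R_{pA}\to1$ as
$T\to0$ for independent nucleons.

For ii), convexity and (\ref{tri}) give
$\delta(\Omega_3)\ge\delta(\lambda\Omega_X)+\delta(\lambda\Omega_Y)$. Apply
(\ref{C3}) to $f=g-\delta(\lambda\Omega)\ge0$. Then (\ref{main}) yields
\[
\sigma-\sigma_{k_T}\le\sigma_1[\psi(\Omega)],\qquad
\psi(s)=\delta(2s)-3\delta(\lambda s).
\]
The second derivative of $\psi$ is $4e^{-2s}-3\lambda^2e^{-\lambda s}$. It
changes sign once, so $\psi(s)/s$ has a single maximum $c$. For $\lambda=1$
the maximum is at $s\simeq0.46$, and $c=0.097\ldots<0.1$. For $\lambda=7/9$
it is at $s\simeq1.13$, and $c=0.426\ldots<0.43$. Thus
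$\sigma-\sigma_{k_T}\le c\,\sigma_1[\Omega_0]$.

In terms of its two colour-ordered amplitudes, the squared
$g^*g^*\to Q\bar Q$ matrix element is proportional to
\[
|{\cal M}_1|^2+|{\cal M}_2|^2-\epsilon|{\cal M}_1+{\cal M}_2|^2
\ge\lambda\,(|{\cal M}_1|^2+|{\cal M}_2|^2).
\]
With (\ref{s21}) this gives
$\sigma_{k_T}\ge\lambda(\sigma_1+\sigma_2)[\Omega_0]\ge
2\lambda\sigma_1[\Omega_0]$. Hence $R_{pA}\le1+c/(2\lambda)$, which proves
(\ref{res2}).

\vskip .3cm

Let us discuss the range of these results. At fixed coupling the BK equation
\cite{BK} for $e^{-\Omega}$ reads
\[
\frac{\partial\Omega_r}{\partial\ln(1/x)}=\frac{\alpha_sN_c}{2\pi^2}
\int d^2X\,\frac{r^2}{X^2Y^2}\,
\bigl[1-e^{-(\Omega_X+\Omega_Y-\Omega_r)}\bigr].
\]
Its right side increases with $\Omega_X$ and $\Omega_Y$, so the usual
comparison principle applies. Since $1-e^{-s}\le s$, the solution stays below
the BFKL solution $\Omega_0$ with the same initial condition. It thus belongs
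to case (b) at every energy.

The condition on $\Omega/r^2$ is also preserved. For $c\ge1$ the function
$\Omega(\sqrt c\,r)$ is a solution, while $c\,\Omega(r)$ is a supersolution,
because $c(1-e^{-s})\ge1-e^{-cs}$. Initially the condition holds whenever
$\varphi_N(q)$ is nondecreasing, as one sees by rescaling $q$ in (\ref{Om0}).
This covers the McLerran--Venugopalan model. It also holds for
$\Omega\propto r^2$.

The condition on the proton involves only scales above $2m$. For one dipole,
$G'\le1$ and $G\ge2\ln(M\ell/2)+2\gamma_E$. So at $N_c=3$ the condition holds
for any ensemble with $m\ell\ge2.6$, that is $\ell\ge0.37$ fm for
$m=1.4$ GeV. At large $N_c$ the bracket in (\ref{shad}) is also positive for
every positive superposition of powers $k^{2\gamma}$ with
$0<\gamma\le1/2$. This is the whole range of the leading twist BFKL anomalous
dimension.

Very strong fields suppress the yield. At large $N_c$, the argument for ii)
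with $\sigma_{\rm lin}$ and $\sigma_2[g]$ retained gives
\[
\sigma\le\sigma_1[N+N^2]+\sigma_2[N-N^2/2],\qquad N=1-e^{-\Omega}.
\]
Now $N\le\Omega_0^{\,a}$ for $0<a<1$. Hence $R_{pA}=O(T^{a-1})$ as
$T\to\infty$, for any such $a$ for which
$(\sigma_1+\sigma_2)[\Omega_0^{\,a}]$ is finite.

For two nuclei, expand the classical yield in the thicknesses $T_A$ and
$T_B$. All terms linear in either thickness are given by (\ref{sig}). Under
the conditions of i), the correction to binary scaling from each of these two
series is nonpositive. An enhancement could therefore come only from terms of
order $T_A^2T_B^2$ and higher.

We have not bounded those terms. Nor do the results cover string percolation,
next-to-leading order and non-eikonal corrections (including antishadowing at
larger $x$), or nonlinear evolution at finite $N_c$. As in \cite{MPS}, the
$pp$ reference is the $k_T$-factorized cross section, without rescattering in
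the proton. We do not know whether (\ref{res1}) holds for every dipole
ensemble.
\\

Summary:
\\

1. With the proton gluon off shell and all eikonal rescatterings included,
the total heavy quark yield in $pA$ collisions does not exceed binary scaling
under the conditions of i). This holds for every $Q_s/m$.

2. For an arbitrary dipole ensemble in the proton and an arbitrary nucleon
gluon density, any excess is at most 5\% at large $N_c$, at all energies of
BK evolution. For $N_c=3$ and independent nucleons it is below 28\%.

3. The enhancement by a factor 4--5 considered in \cite{MPS} therefore cannot
be produced in $pA$ or d+Au collisions by the leading order dilute--dense
CGC, whatever the saturation scale.

\end{document}
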